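\documentclass[prx,aps,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Xt}{X_{\mathrm{tot}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\Dn}{{\Downarrow}}

\begin{document}
\title{Obstructions to many-body localization at every disorder strength\\ in an Abelian lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether strong disorder can produce many-body localization (MBL) in the spin-$1/2$ $U(1)$ quantum link model with random plaquette potentials on $L\times L_y$ ladders. Exact diagonalization has placed a transition at disorder strength $\alpha_c=31.04\pm0.54$ for $L_y=2$, and at a larger value for $L_y=4$. We prove bounds that hold for every $\alpha>0$ and for arbitrarily long ladders. For $L_y=4$, certain gauge-invariant local operators spread over a distance at least of order $\min\{t,(\alpha t)^{1/3}\}$ in time $t$. There is therefore no logarithmic light cone and no complete set of exponentially localized l-bits, so the critical disorder for full MBL is infinite. For $L_y=2$, any l-bit description of the open ladder has a decay length of at least $2/\ln2$. A bath at one end then relaxes some l-bit at the other end with a golden-rule rate at least of order $6^{-L}$, exponentially above the avalanche threshold $9^{-L}$. A sum rule further shows that the length in a disorder-averaged logarithmic light cone must grow at least as $\sqrt\alpha$. The proofs use rare states built on the sublattice scars of the model, and do not establish thermalization of typical eigenstates.
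\end{abstract}

\maketitle

\section{Introduction}

A generic isolated quantum system relaxes to local equilibrium, and the eigenstate thermalization hypothesis traces this to the structure of single eigenstates~\cite{ETH}. Many-body localization (MBL) is the main candidate for a robust exception~\cite{BAA}. In its standard form, called \emph{full} MBL, all eigenstates are labelled by exponentially localized integrals of motion, or l-bits~\cite{lbits}. Information then spreads only within a light cone that grows logarithmically in time~\cite{KCA,NR,Borgnia}.

For unconstrained spin chains at strong disorder, Imbrie constructed l-bits under an assumption on level statistics~\cite{Imbrie}. Borgnia \emph{et al.} recently amended and formally verified this argument, and removed the assumption for chains with heavy-tailed weak links~\cite{Borgnia}. The phase is thought to end when the l-bits become too extended to stop an avalanche started by a rare thermal region~\cite{DRH}. Numerical tests put this instability at much stronger disorder than the crossover seen in small samples~\cite{Morningstar,Sels}.

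Less is known for constrained Hilbert spaces. Numerical studies have reported localized regimes in constrained chains and quantum dimer models~\cite{CBC,QDM}, but also an absence of localization in Rydberg-blockaded chains~\cite{Sierant}. Sau, Banerjee and Sen~\cite{SBS} studied a pure $U(1)$ quantum link model (QLM)~\cite{CW} with random plaquette potentials of strength $\alpha$, on ladders of widths $L_y=2$ and $4$. From the skewness of an eigenstate estimator $\mathcal D$ at lengths up to $14$, they obtained $\alpha_c=31.04\pm0.54$ for $L_y=2$. They found that the wider ladder needs stronger disorder.

The same model has sublattice scars, which are eigenstates for every choice of the potentials~\cite{BS,SSBS,Gupta}. In Ref.~\cite{SBS} these were set aside because they are a vanishing fraction of the spectrum. Disorder-independent eigenstates inside apparently localized spectra are known in other models~\cite{inverted}, as are slowly relaxing states near exact scars~\cite{Gotta}. The closest precedent for our work is that of Iadecola and \v{Z}nidari\v{c}~\cite{IZ}, who found ballistic transport at any disorder within noninteracting invariant subspaces of certain ladders.

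In this article, we show that the scars of the QLM restrict its localization at \emph{every} disorder strength. For $L_y=4$ we rule out full MBL (Theorem~\ref{thm:four}). For $L_y=2$ we show that some integral of motion always has tails above the avalanche threshold (Theorem~\ref{thm:tail}), and that the averaged light-cone length diverges as $\alpha\to\infty$ (Theorem~\ref{thm:sum}). The excitations we use do scatter off the disorder and can decay into many-body states. We control this decay by averaging over single potentials and by analyticity, with no perturbative expansion and no assumption on level statistics.

Section~\ref{sec:model} fixes the model and notation, and Sec.~\ref{sec:avg} gives the disorder estimate. The widths $L_y=4$ and $L_y=2$ are treated in Secs.~\ref{sec:four} and~\ref{sec:two}. Section~\ref{sec:con} discusses the scope of the results. Three short calculations are placed in appendices.

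\section{The disordered QLM and its singlet background}
\label{sec:model}

\subsection{Hamiltonian and criterion for full MBL}

Each link of a ladder with $L$ columns and $L_y$ rows of plaquettes carries an electric flux $\pm1/2$. We take $L\geq6$ even and periodic boundary conditions across the width. A plaquette $p$ is flippable if its four fluxes circulate. Let $n_p$ project on flippable configurations, and let $K_p=K_pn_p$ reverse the circulation. The Hamiltonian of Ref.~\cite{SBS} is
\begin{equation}
H=-\sum_pK_p-\sum_ph_pn_p,
\label{eq:H}
\end{equation}
with independent $h_p$ uniform on $[1-\alpha/2,1+\alpha/2]$. We write $\E$ for the disorder average.

Color the plaquettes $A$ and $B$ as on a checkerboard. Every link belongs to exactly one $A$ plaquette. The \emph{periodic} ladder is also closed along its length. The \emph{open} ladder consists of the links of the $A$ plaquettes in columns $1,\dots,L$, with all terms of Eq.~\eqref{eq:H} supported on those links. Its $B$ plaquettes thus lie in columns $2,\dots,L-1$. We work with zero charge at every vertex and, on the periodic ladder, zero winding numbers. All norms and traces refer to this sector.

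Listing the links column by column turns the open ladder into a spin-$1/2$ chain with bounded finite-range terms. For such chains we recall Theorem~I.6 of Ref.~\cite{Borgnia}. Suppose a unitary diagonalizes $H$ so that the dressed Pauli operators at site $i$ have operator-norm tails at most $C_ie^{-d/\xi}$ beyond distance $d$. Suppose also that $\mathrm{Prob}(C_i>y)\leq\mathrm{const}/\ln^k(1+y)$ for some $k>1$, uniformly in $i$ and $L$. Then
\begin{equation}
\E\|[O(t),O']\|\leq\frac{c_1\|O\|\,\|O'\|}{\big(1+[c_2d-\ln(1+c_3|t|)]_+\big)^{k-1}}
\label{eq:cone}
\end{equation}
for all $O,O'$ supported on opposite sides of a gap of length $d$. Here $O(t)=e^{iHt}Oe^{-iHt}$, and the positive constants do not depend on $L$. We use Eq.~\eqref{eq:cone}, restricted to the physical sector, as a necessary condition for full MBL.

\subsection{Effective spins and dimers}

Let $\cS$ be the subspace in which every $A$ plaquette is flippable. As in Refs.~\cite{SSBS,Gupta}, each $a\in A$ then carries an effective spin, its circulation, with Pauli operators $Z_a$ and $X_a=K_a$. Every spin configuration has zero charge and zero winding. An operator on a few effective spins, extended by zero when one of those plaquettes is not flippable, is local and gauge invariant.

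Within $\cS$, a plaquette $q\in B$ is flippable exactly when all its neighboring spins are equal. Put
\begin{equation}
\Xt=\sum_{a\in A}X_a,\qquad V=\sum_{q\in B}n_q ,
\end{equation}
and shift the energy by defining $\cH=H+\sum_{a\in A}h_a$. Then
\begin{equation}
\cH\psi=-\Xt\psi\quad\text{if }\psi\in\cS\text{ and }V\psi=0 .
\label{eq:free}
\end{equation}

We group the spins into dimers.
\begin{itemize}
\item For $L_y=4$, dimer $x$ consists of the two spins of column $x$, the lower one first. Both $B$ plaquettes of that column touch both of these spins. One of them also touches the first spins of dimers $x\pm1$, and the other touches their second spins.
\item For $L_y=2$, each column has one spin, and dimer $j$ consists of spins $2j-1$ and $2j$. Each $B$ plaquette touches three consecutive spins.
\end{itemize}
Write $r=\up\dn$, $\bar r=\dn\up$, $\Up=\up\up$, $\Dn=\dn\dn$, and use the orthonormal basis
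\begin{equation}
\begin{aligned}
s&=(r-\bar r)/\sqrt2, & z&=(r+\bar r)/\sqrt2,\\
v&=(\Up-\Dn)/\sqrt2, & u&=(\Up+\Dn)/\sqrt2 .
\end{aligned}
\end{equation}
The operator $\Xt$ is a sum over dimers, and each term acts as
\begin{equation}
s\mapsto0,\quad v\mapsto0,\quad z\mapsto2u,\quad u\mapsto2z .
\label{eq:rules}
\end{equation}
A word such as $z_xu_{x+1}$ denotes the product state with $s$ on every dimer not shown. Distinct words are orthonormal.

For both widths, every $B$ plaquette touches a complete dimer. Hence $V$ annihilates every word in $s$ and $z$. In particular, the product $\Omega$ of singlets satisfies $\cH\Omega=0$ for all potentials. It is a sublattice scar~\cite{SSBS}, and the mechanism is that of the embedding of Shiraishi and Mori~\cite{SM}.

Let $\psi\in\cS$ be a unit vector, orthogonal to $\Omega$, that differs from $\Omega$ only on a segment of dimers. Let $O_\psi=|\psi\rangle\langle s\cdots s|$ act on that segment. It has norm one, with $O_\psi\Omega=\psi$ and $O_\psi^\dagger\Omega=0$. Therefore
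\begin{equation}
\langle\Omega|[O_{\psi'}^\dagger(t),O_\psi]|\Omega\rangle=\langle\psi'|e^{-i\cH t}|\psi\rangle .
\label{eq:amp}
\end{equation}
We measure spreading on a time scale $\tau$ by
\begin{equation}
\cC_\tau(\psi',\psi)=\int_{-\infty}^{\infty}\frac{dt}{2\tau}\,e^{-|t|/\tau}\,\big\|[O_{\psi'}^\dagger(t),O_\psi]\big\| .
\end{equation}
With $F_\tau=(1+\tau^2\cH^2)^{-1}$, Eq.~\eqref{eq:amp} gives
\begin{equation}
\cC_\tau(\psi',\psi)\geq|\langle\psi'|F_\tau|\psi\rangle| .
\label{eq:CF}
\end{equation}

\section{Averaging over one plaquette potential}
\label{sec:avg}

Set $Q_p=1-n_p$ for $p\in A$ and $Q_p=n_p$ for $p\in B$. The potential $h_p$ enters $\cH$ only through the term $\pm h_pQ_p$. A state in the range of $Q_p$ is therefore unlikely to have much weight near zero energy. The precise statement is the standard spectral averaging bound~\cite{CH}, whose proof we recall in Appendix~\ref{app:avg}.

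\begin{lemma}
\label{lem:avg}
If $\psi$ is independent of the disorder and $Q_p\psi=\psi$ for some $p$, then
\begin{equation}
\E\langle\psi|F_\tau|\psi\rangle\leq\frac{\pi}{\alpha\tau}\|\psi\|^2 .
\end{equation}
\end{lemma}

The bound does not involve the dimension of the Hilbert space, which is why it remains useful for long ladders.

Let $\Pi$ project on $\ker\cH$. Since $\Pi\leq F_\tau$ for all $\tau$, the lemma shows that $\Pi Q_p=0$ for every $p$, almost surely. Together with Eq.~\eqref{eq:free}, this gives, almost surely,
\begin{equation}
\ker\cH=\{\psi\in\cS:\ V\psi=0,\ \Xt\psi=0\}.
\label{eq:kernel}
\end{equation}

\section{Power-law spreading for $L_y=4$}
\label{sec:four}

\subsection{An extended eigenstate}

For each pair of adjacent columns, define
\begin{equation}
e_{2x}=-u_xz_{x+1},\qquad e_{2x+1}=z_xu_{x+1}.
\end{equation}
These form a chain of $M$ orthonormal states, where $M=2L$ on the periodic ladder and $M=2L-2$ on the open one. We claim that
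\begin{equation}
\Phi=\sum_je_j\quad\text{satisfies}\quad\cH\Phi=0
\label{eq:Phi}
\end{equation}
for all potentials.

By Eq.~\eqref{eq:rules}, $\Xt(e_{2x}+e_{2x+1})=0$, so $\Xt\Phi=0$. Next, on dimers $x-1,x,x+1$,
\begin{align}
e_{2x-1}+e_{2x}&=zus-suz=\bar r\,u\,r-r\,u\,\bar r,
\label{eq:sum}\\
e_{2x-1}-e_{2x}&=zus+suz=r\,u\,r-\bar r\,u\,\bar r\equiv w_x .
\label{eq:w}
\end{align}
Only the $B$ plaquettes of column $x$ can be flippable in these states. In Eq.~\eqref{eq:sum} the outer dimers are opposite, so neither plaquette is flippable. On the open ladder, the first and last $e_j$ have their letter $u$ in an end column, which has no $B$ plaquette. Thus $V\Phi=0$, and Eq.~\eqref{eq:Phi} follows from Eq.~\eqref{eq:free}.

Scars beyond products of singlets were observed numerically for this width in Ref.~\cite{SSBS}. A comparable one-magnon state on a valence-bond background occurs in the Heisenberg ladder~\cite{Dai}.

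An extended eigenstate alone does not imply transport, since it could be a sum of degenerate localized states. What excludes this is the form of the \emph{differences} of consecutive $e_j$, which are of two kinds. The first kind is
\begin{equation}
w_x=\frac{r\Up r-\bar r\Dn\bar r}{\sqrt2}+\frac{r\Dn r-\bar r\Up\bar r}{\sqrt2}.
\label{eq:wsplit}
\end{equation}
One $B$ plaquette of column $x$ is flippable throughout the first term, and the other throughout the second. Lemma~\ref{lem:avg} thus applies to each term. The second kind is, by Eqs.~\eqref{eq:free} and~\eqref{eq:rules},
\begin{equation}
e_{2x}-e_{2x+1}=\tfrac12\cH\,(z_xz_{x+1}).
\label{eq:zeta}
\end{equation}
Both kinds have little weight near zero energy.

To quantify this, define $\|\psi\|_\tau=(\E\langle\psi|F_\tau|\psi\rangle)^{1/2}$ for disorder-independent vectors. This is a norm. It satisfies $\|\psi\|_\tau\leq\|\psi\|$ and, by the Cauchy--Schwarz inequality,
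\begin{equation}
\E|\langle\psi'|F_\tau|\psi\rangle|\leq\|\psi'\|_\tau\|\psi\|_\tau .
\label{eq:CS}
\end{equation}
For a positive integer $R$, put
\begin{equation}
\varepsilon(R,\tau)=2\sqrt{\frac{\pi R^3}{\alpha\tau}}+\frac{R}{2\tau}.
\end{equation}

\begin{lemma}
\label{lem:poincare}
Let the real numbers $b_j$ sum to zero and be supported on at most $2R$ consecutive indices. With $\beta=\frac12\sum_j|b_j|$,
\begin{equation}
\Big\|\sum_jb_je_j\Big\|_\tau\leq\frac{\beta\,\varepsilon(R,\tau)}{\sqrt R}.
\end{equation}
\end{lemma}

\begin{proof}
Summation by parts writes the vector as a combination of the differences $e_j-e_{j+1}$, with at most $R$ of each kind. The coefficients are partial sums of the $b_j$, so their moduli are at most $\beta$.

Equation~\eqref{eq:wsplit} and Lemma~\ref{lem:avg} give $\|w_x\|_\tau\leq2\sqrt{\pi/(\alpha\tau)}$. The first kind therefore contributes at most $2\beta R\sqrt{\pi/(\alpha\tau)}$.

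By Eq.~\eqref{eq:zeta}, the second kind adds up to $\frac12\cH\zeta$ with $\|\zeta\|\leq\beta\sqrt R$. Since $\cH F_\tau\cH\leq\tau^{-2}$, it contributes at most $\beta\sqrt R/(2\tau)$.
\end{proof}

\subsection{Absence of a logarithmic light cone}

The overlap of any state with $\Phi$ is conserved. We now show that this conserved amplitude cannot stay on a few of the $e_j$. The argument is in the spirit of Nash's estimate for diffusion~\cite{Nash}.

\begin{theorem}
\label{thm:four}
Let $L_y=4$ and $\alpha>0$, on the open or the periodic ladder.

(a) Let $1\leq\ell\leq R<L$ be integers, and let $\tau\geq\max\{4R,\,256\pi R^3/\alpha\}$. For each $k$, with probability at least $1-8\ell/R$,
\begin{equation}
\sum_{j:\,|j-k|\geq2\ell}\cC_\tau(e_j,e_k)\geq\frac12 .
\end{equation}
On the periodic ladder, $|j-k|$ is the cyclic distance.

(b) Let $\psi$ and $\psi'$ each be a normalized sum of $n$ consecutive $e_j$, placed anywhere. With probability at least $1-4\varepsilon(L,\tau)^2$,
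\begin{equation}
\cC_\tau(\psi',\psi)\geq\frac{n}{4L}.
\end{equation}

(c) Let $I_k$ be the infinite-time average of $O_{e_k}+O_{e_k}^\dagger$. Almost surely, for all $j$ and $k$,
\begin{equation}
\|[O_{e_j}^\dagger,I_k]\|\geq\frac1{2L}.
\end{equation}
\end{theorem}

\begin{proof}
(a) The condition on $\tau$ gives $\varepsilon(R,\tau)\leq1/4$. Write $e_j$ as the mean of $2R$ consecutive states containing it, plus a remainder. The mean has ordinary norm $(2R)^{-1/2}$, and Lemma~\ref{lem:poincare} applies to the remainder with $\beta\leq1$. Hence
\begin{equation}
\|e_j\|_\tau\leq\Big(\frac1{\sqrt2}+\frac14\Big)\frac1{\sqrt R}<\frac1{\sqrt R}.
\end{equation}
Put $f_j=\langle e_j|F_\tau|e_k\rangle$. Equation~\eqref{eq:CS} gives $\E|f_j|\leq1/R$. On the other hand $F_\tau\Phi=\Phi$, so $\sum_jf_j=1$ in every sample.

Fewer than $4\ell$ indices satisfy $|j-k|<2\ell$. By Markov's inequality, the sum of $|f_j|$ over them exceeds $1/2$ with probability at most $8\ell/R$. Otherwise the remaining indices carry at least $1/2$, and Eq.~\eqref{eq:CF} gives the claim.

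(b) Put $\rho=\psi-\sqrt n\,\Phi/M$, and define $\rho'$ likewise. Both are orthogonal to $\Phi$, so
\begin{equation}
\langle\psi'|F_\tau|\psi\rangle=\frac nM+\langle\rho'|F_\tau|\rho\rangle .
\end{equation}
Lemma~\ref{lem:poincare} applies to $\rho$ and $\rho'$ with $R=L$ and $\beta\leq\sqrt n$. Thus $\E|\langle\rho'|F_\tau|\rho\rangle|\leq n\,\varepsilon(L,\tau)^2/L$. This modulus exceeds $n/(4L)$ with probability at most $4\varepsilon(L,\tau)^2$, while $n/M\geq n/(2L)$.

(c) Take $n=1$ and $\tau\to\infty$ in the bound on $\|\rho\|_\tau$. Since $\Pi\leq F_\tau$, we get $\Pi e_k=\Phi/M$ almost surely. Now $I_k\Omega=\Pi e_k$ and $O_{e_j}^\dagger\Omega=0$, so $\langle\Omega|[O_{e_j}^\dagger,I_k]|\Omega\rangle=1/M$.
\end{proof}

Part (a) is uniform in $L$. With probability as close to one as desired, an operator on two columns spreads over a distance at least of order $\min\{\tau,(\alpha\tau)^{1/3}\}$. This lower bound increases with the disorder.

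In part (b), take $n=L/2$ and place $\psi$ and $\psi'$ at opposite ends of the open ladder. Their supports are separated by $L/2-O(1)$ columns. For $\tau$ a sufficiently large fixed multiple of $\max\{L,L^3/\alpha\}$, we obtain $\E\,\cC_\tau\geq1/16$ for all $L$. Equation~\eqref{eq:cone} would force this quantity to vanish as $L\to\infty$. We have proved the following.

\begin{corollary}
The ladder with $L_y=4$ violates Eq.~\eqref{eq:cone}, and is not fully many-body localized, for every $\alpha>0$.
\end{corollary}

Part (c) also excludes the definition of full MBL through infinite-time averages of local operators, in the form that requires all these averages to be quasi-local~\cite{CKVA}.

\section{Localization lengths for $L_y=2$}
\label{sec:two}

\subsection{Tails of the integrals of motion}

Consider the open ladder with $L_y=2$. For a two-spin vector $\phi$, let $\Omega_\phi$ have singlets on $(2,3),\dots,(L-2,L-1)$ and the vector $\phi$ on the end spins $(1,L)$. The state $\Omega'=\Omega_s$ is a second zero mode of $\cH$. The states $\Omega$ and $\Omega'$ are the two Majumdar--Ghosh dimerizations~\cite{MG}. Contracting the singlets gives
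\begin{equation}
\langle\Omega|\Omega_\phi\rangle=\sigma\langle s|\phi\rangle,\qquad\sigma=\pm2^{1-L/2}.
\label{eq:overlap}
\end{equation}
Appendix~\ref{app:MG} deduces from Eq.~\eqref{eq:kernel} that, almost surely, every zero mode has the form $a\Omega+\Omega_\phi$.

The overlap $\sigma$ is small, but it does not depend on $\alpha$. It limits how well a conserved operator can be localized. Let $Y_1$ and $Y_2$ be the triplet projectors on the spin pairs $(L-1,L)$ and $(L-2,L-1)$ at the right end.

\begin{theorem}
\label{thm:tail}
Let $L_y=2$ and $\alpha>0$, on the open ladder. Almost surely, every Hermitian $I$ commuting with $H$ satisfies
\begin{equation}
\max_{k=1,2}\|[Y_k,I]\|\geq\frac{\sqrt3}{2}\,\delta(I)\,2^{-L/2},
\label{eq:tail}
\end{equation}
where $\delta(I)=|\langle\Omega|I|\Omega\rangle-\langle\Omega'|I|\Omega'\rangle|$.
\end{theorem}

\begin{proof}
Since $I$ preserves $\ker\cH$, we can write
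\begin{equation}
I\Omega=a\Omega+\Omega_\phi,\qquad I\Omega'=b\Omega+\Omega_{\phi'} .
\label{eq:expand}
\end{equation}
The projector $Y_1$ annihilates $\Omega$, and $Y_2$ annihilates every $\Omega_\phi$. So $[Y_1,I]\Omega=Y_1\Omega_\phi$ and $[Y_2,I]\Omega'=bY_2\Omega$. If one spin of a pair forms a singlet with a third spin, the pair is a triplet with probability $3/4$. Hence
\begin{equation}
\|\phi\|\leq\tfrac2{\sqrt3}\|[Y_1,I]\|,\qquad|b|\leq\tfrac2{\sqrt3}\|[Y_2,I]\| .
\label{eq:small}
\end{equation}
Equations~\eqref{eq:overlap} and~\eqref{eq:expand} also give
\begin{align}
\langle\Omega'|I|\Omega\rangle&=\sigma\langle\Omega|I|\Omega\rangle+(1-\sigma^2)\langle s|\phi\rangle,\\
\langle\Omega|I|\Omega'\rangle&=\sigma\langle\Omega'|I|\Omega'\rangle+(1-\sigma^2)\,b .
\end{align}
The left sides are complex conjugates, so $|\sigma|\delta(I)\leq\|\phi\|+|b|$. Inserting Eq.~\eqref{eq:small} proves the claim.
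\end{proof}

The operator $Z_1Z_2$ equals, up to normalization, a product of two electric fluxes at the left end. Its expectation is $-1$ in $\Omega$ and $0$ in every $\Omega_\phi$. Its infinite-time average, the canonical integral of motion of Ref.~\cite{CKVA}, therefore has $\|I\|\leq1$ and $\delta(I)=1$.

The same tail is present for any choice of l-bits. In an l-bit description, $Z_1Z_2$ lies within $1/8$ in norm of a Hermitian operator acting on the first $\nu$ dressed spins, for some $\nu$ that does not grow with $L$. Let $J_1,\dots,J_\nu$ be the corresponding conserved Pauli operators.

\begin{corollary}
\label{cor:lbit}
In this situation, almost surely $\max_{i,k}\|[Y_k,J_i]\|\geq c_\nu2^{-L/2}$, where $c_\nu>0$ depends only on $\nu$. Tails bounded by $\mathrm{const}\times e^{-d/\xi}$ thus require
\begin{equation}
\xi\geq2/\ln2\approx2.89\ \text{columns}
\end{equation}
for every $\alpha>0$.
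\end{corollary}

\begin{proof}
Let $J_S=\prod_{i\in S}J_i$ and $\epsilon=\max_{S,k}\|[Y_k,J_S]\|$. Apply Eqs.~\eqref{eq:expand} and~\eqref{eq:small} to $J_S$. They show that the expectation of $Z_1Z_2$ is $-1+O(\epsilon)$ in $J_S\Omega$ and $O(\epsilon)$ in $J_S\Omega'$.

The average $2^{-\nu}\sum_SJ_SZ_1Z_2J_S$ lies within $1/8$ of an operator $I=\sum_Sb_SJ_S$ with real $|b_S|\leq9/8$. This $I$ is conserved, with $\delta(I)\geq3/4-O(\epsilon)$ and $\|[Y_k,I]\|\leq2^{\nu+1}\epsilon$. Theorem~\ref{thm:tail} then bounds $\epsilon$ below by a $\nu$-dependent multiple of $2^{-L/2}$. Finally, $\epsilon\leq\nu\max_{i,k}\|[Y_k,J_i]\|$.
\end{proof}

\subsection{Comparison with the avalanche threshold}

The open ladder has dimension $N=2\cdot3^{L-1}$. Indeed, the Gauss law allows two configurations at the left end, both with opposite fluxes on the two legs. At each of the $L-1$ interior rungs, either the leg fluxes continue and the two vertical fluxes agree (two ways), or the leg fluxes reverse (one way).

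A thermal seed that has absorbed a segment of this size on each side has a level spacing proportional to $N^{-2}$. Avalanche theory compares this spacing with the rate at which the seed relaxes l-bits at distance $L$~\cite{DRH,Morningstar}. The threshold is $4^{-L}$ for a spin-$1/2$ chain and $9^{-L}$ here.

Couple a Markovian infinite-temperature bath to the right end through $Y_1$ and $Y_2$. Up to the bath coupling constant, the golden-rule relaxation rate of a conserved $I$ is
\begin{equation}
\Gamma(I)=\sum_{k=1,2}\frac{\mathrm{Tr}\big([Y_k,I]^\dagger[Y_k,I]\big)}{\mathrm{Tr}\,I^2}.
\end{equation}
If $\|I\|\leq1$, then $\Gamma(I)\geq\max_k\|[Y_k,I]\|^2/N$. Theorem~\ref{thm:tail} gives, almost surely,
\begin{equation}
N^2\,\Gamma(I)\geq\frac{\delta(I)^2}{2}\Big(\frac32\Big)^{L}.
\label{eq:aval}
\end{equation}
Corollary~\ref{cor:lbit} gives the same exponential growth for one of the leftmost l-bits.

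Thus no value of $\alpha$ brings all these rates below the avalanche threshold. The scars have statistical weight of order $1/N$, but this is large compared with $1/N^2$.

\subsection{A sum rule for transmission}

The previous bounds do not depend on $\alpha$. We now show that the disorder-averaged light cone widens at large $\alpha$. The physical reason is that a large $h_q$ of either sign prevents a plaquette $q\in B$ from becoming flippable. Strong disorder then acts on $\cS$ as a translation-invariant constraint.

Take the periodic ladder with $L_y=2$ and $L=4m\geq16$, so that there are $2m$ dimers. Define
\begin{equation}
\kappa_j=z_jz_{j+1}+u_ju_{j+1}+z_{j-1}v_ju_{j+1}.
\label{eq:kappa}
\end{equation}
We use $\gamma_0=2\kappa_0$ and $\gamma_1=2\kappa_m$ as contacts at opposite points of the ring. Appendix~\ref{app:current} constructs disorder-independent vectors $\Psi\in\ker V$ and $\lambda\perp\ker V$ such that
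\begin{equation}
\begin{gathered}
-\cH\Psi=i(\gamma_0-\gamma_1)+\lambda,\\
\langle\gamma_0|\Psi\rangle=\langle\gamma_1|\Psi\rangle=1,\\
\|\Psi\|^2=5L/8,\qquad\|\lambda\|^2=2L .
\end{gathered}
\label{eq:current}
\end{equation}
The vector $\Psi$ carries a current from one contact to the other, and $\lambda$ describes its leakage out of the constraint.

Add a common bias $\mu$ to the $B$ potentials, so that $\cH$ becomes $\cH-\mu V$. Let $\cC(\mu)$ denote $\cC_\tau(\kappa_m/\sqrt3,\kappa_0/\sqrt3)$ for the biased Hamiltonian, evaluated at $\tau=\tau_\mu=L(1+\mu^2)$.

\begin{theorem}
\label{thm:sum}
For every choice of real potentials $h_p$,
\begin{equation}
\int_{-\infty}^{\infty}d\mu\,\Big[\ln\frac1{48\,\tau_\mu\,\cC(\mu)}\Big]_+\leq\pi(L+1).
\label{eq:rule}
\end{equation}
\end{theorem}

\begin{proof}
For $\mathrm{Im}\,\mu\geq0$, set $\omega=-1/[L(\mu+i)]$. Then $\mathrm{Im}\,\omega>0$, and $\mathrm{Im}\,\omega=1/\tau_\mu$ for real $\mu$. Define
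\begin{equation}
\begin{gathered}
G=\Big(\omega-\cH+\mu V+i\sum_{k=0,1}|\gamma_k\rangle\langle\gamma_k|\Big)^{-1},\\
\cT(\mu)=2i\langle\gamma_1|G|\gamma_0\rangle .
\end{gathered}
\end{equation}
The transmission amplitude $\cT$ is rational in $\mu$ and has no poles in the closed upper half-plane.

\emph{Upper bounds.} Let $g_{kl}=\langle\gamma_k|(\omega-\cH+\mu V)^{-1}|\gamma_l\rangle$. The $2\times2$ matrix $ig$ has a positive Hermitian part. Hence $(1-ig)(1+ig)^{-1}$ is a contraction and $|\det(1+ig)|\geq1$. By the resolvent identity, $-\cT$ is the $(1,0)$ entry of this contraction, and $\cT=2ig_{10}/\det(1+ig)$. Thus $|\cT|\leq1$ and $|\cT|\leq2|g_{10}|$.

For real $\mu$, write the resolvent in $g_{10}$ as an integral over positive times. Equation~\eqref{eq:amp} and $\|\gamma_k\|^2=12$ give
\begin{equation}
|\cT(\mu)|\leq\min\{1,\,48\,\tau_\mu\,\cC(\mu)\}.
\label{eq:TC}
\end{equation}

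\emph{Large imaginary bias.} Equation~\eqref{eq:current} gives
\begin{align}
G^{-1}\Psi&=2i\gamma_0+\lambda+\omega\Psi,\\
(G^\dagger)^{-1}\Psi&=-2i\gamma_1+\lambda+\bar\omega\Psi .
\end{align}
The first relation yields $1-\cT=\langle\gamma_1|G|\lambda+\omega\Psi\rangle$. Using the second to eliminate $\langle\gamma_1|G$, and noting that $\langle\Psi|\lambda\rangle=0$, we find
\begin{equation}
2i(1-\cT)=\omega\|\Psi\|^2-\langle\lambda+\bar\omega\Psi|G|\lambda+\omega\Psi\rangle .
\label{eq:T}
\end{equation}
Take $\mu=i\Lambda$ with $\Lambda>0$. Then $\omega=i\eta$ with $\eta=1/[L(\Lambda+1)]$. The imaginary part of $G^{-1}$ is at least $D=\eta+\Lambda V$, so $\|D^{1/2}GD^{1/2}\|\leq1$. Since $V\geq1$ on the complement of its kernel,
\begin{equation}
\|D^{-1/2}(\lambda\pm i\eta\Psi)\|^2\leq\|\lambda\|^2/\Lambda+\eta\|\Psi\|^2 .
\end{equation}
Equation~\eqref{eq:T} now gives
\begin{equation}
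|1-\cT(i\Lambda)|\leq\eta\|\Psi\|^2+\frac{\|\lambda\|^2}{2\Lambda}\leq\frac{L+1}{\Lambda}.
\label{eq:near}
\end{equation}

\emph{Return to real bias.} As in Herman's method for Lyapunov exponents~\cite{Herman}, we use subharmonicity in a parameter. The Poisson--Jensen inequality for the bounded analytic function $\cT$ reads
\begin{equation}
\int d\mu\,\frac{\Lambda^2}{\mu^2+\Lambda^2}\ln\frac1{|\cT(\mu)|}\leq\pi\Lambda\ln\frac1{|\cT(i\Lambda)|}.
\end{equation}
Let $\Lambda\to\infty$. Monotone convergence on the left and Eq.~\eqref{eq:near} on the right give $\int d\mu\,\ln(1/|\cT|)\leq\pi(L+1)$. Equation~\eqref{eq:TC} completes the proof.
\end{proof}

The right side of Eq.~\eqref{eq:rule} does not contain $\alpha$. In every sample, attenuation at a given rate per column is possible only for a set of biases whose measure is bounded independently of the disorder.

For the unbiased model of Eq.~\eqref{eq:H}, the sum rule constrains the exponential form of the logarithmic light cone~\cite{KCA,NR}.

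\begin{corollary}
\label{cor:sqrt}
Suppose that on the periodic ladder with $L_y=2$,
\begin{equation}
\E\|[O(t),O']\|\leq c\,(1+|t|)^ke^{-d/\xi}
\label{eq:expcone}
\end{equation}
for all gauge-invariant operators of norm one, each supported on at most six consecutive columns, at distance $d$. The constants $c,k,\xi$ may depend on $\alpha$ but not on $L$. Then
\begin{equation}
\frac1\xi\leq4\sqrt{\frac\pi\alpha}+\frac{2\pi}{\alpha}.
\end{equation}
\end{corollary}

\begin{proof}
Fix $0<W<\alpha$. By Eq.~\eqref{eq:rule} and Jensen's inequality, every sample satisfies
\begin{equation}
\frac1W\int_0^Wd\mu\;48\,\tau_\mu\,\cC(\mu)\geq e^{-\pi(L+1)/W}.
\label{eq:jensen}
\end{equation}
Draw the $L$ potentials on $B$ uniformly from $[1-\alpha/2,\,1+\alpha/2-W]$, and those on $A$ as before. For each $\mu\in[0,W]$, the biased potentials have density at most $(1-W/\alpha)^{-L}$ relative to the original ensemble.

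The contacts are at distance $L/2-O(1)$. By Eq.~\eqref{eq:expcone}, the average of the left side of Eq.~\eqref{eq:jensen} is at most a power of $L$ times $(1-W/\alpha)^{-L}e^{-L/(2\xi)}$. Letting $L\to\infty$ gives
\begin{equation}
\frac1{2\xi}\leq\frac\pi W-\ln\Big(1-\frac W\alpha\Big).
\end{equation}
Choose $W=\alpha y/(1+y)$ with $y=\sqrt{\pi/\alpha}$. The right side is then $y+y^2+\ln(1+y)\leq2y+y^2$.
\end{proof}

\section{Conclusions and outlook}
\label{sec:con}

We have obtained rigorous restrictions on localization in both geometries studied in Ref.~\cite{SBS}, with the same disorder distribution and in the same charge sector. For $L_y=4$, full MBL is absent at every disorder strength. This strengthens the numerical inequality $\alpha_c(4)>\alpha_c(2)$ to $\alpha_c(4)=\infty$, when $\alpha_c$ refers to full MBL.

For $L_y=2$, neither $\alpha\approx31$ nor any other value marks the onset of a phase in which every l-bit decays fast enough to meet the avalanche condition. Nor does $\alpha\to\infty$ approach an atomic limit. The l-bit length stays at or above $2/\ln2$, and the averaged light-cone length diverges.

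The estimator of Ref.~\cite{SBS} cannot detect these effects. It is the plaquette average $\mathcal D$ of $(\langle n_p\rangle-1/2)^2$, and it takes its maximal value $1/4$ in every state of Eq.~\eqref{eq:kernel}. In particular, it assigns the extended state $\Phi$ the same value as a Fock state.

Several questions are not settled here.
\begin{itemize}
\item Our proofs use exponentially rare states. They suffice for statements about operators and about the whole spectrum, but they do not show that typical mid-spectrum eigenstates are thermal.
\item For $L_y=2$ we have not excluded l-bits with a long decay length. Equation~\eqref{eq:aval} is a theorem, but the step from a rate to an actual avalanche is a physical hypothesis. Also, we bound the rate of \emph{some} distant l-bit, whereas Refs.~\cite{Morningstar,Sels} test the slowest mode.
\item Corollary~\ref{cor:sqrt} concerns a disorder average, to which rare samples contribute.
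\item We have not treated $L_y\geq6$, or perturbations that destroy the scars.
\end{itemize}

The last point suggests a numerical test. Random coefficients for the $K_p$ spoil the cancellations in Eq.~\eqref{eq:rules}. Comparing the two ensembles with a bath at one end would show how strongly the channels found here affect the relaxation of typical states.

\appendix

\section{Proof of Lemma~\ref{lem:avg}}
\label{app:avg}

Fix all potentials except $h_p$, and write $\cH=\cH_0-hQ$ with $Q=Q_p$ and $h=\pm h_p$. Put $\eta=1/\tau$ and $\bar Q=1-Q$. On the range of $Q$, the Schur complement formula gives $Q(\cH-i\eta)^{-1}Q=(\Sigma-h)^{-1}$, where
\begin{equation}
\Sigma=Q\cH_0Q-i\eta-Q\cH_0\bar Q\,(\bar Q\cH_0\bar Q-i\eta)^{-1}\bar Q\cH_0Q .
\end{equation}
The matrix $\Sigma$ is independent of $h$ and has $\mathrm{Im}\,\Sigma\leq-\eta$. All poles of $(\Sigma-h)^{-1}$ thus lie in the lower half-plane, and it behaves as $-1/h$ at infinity. Closing the contour in the upper half-plane yields
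\begin{equation}
\int_{-\infty}^\infty dh\;\mathrm{Im}\,(\Sigma-h)^{-1}=\pi Q .
\end{equation}
Now $F_\tau=\eta\,\mathrm{Im}\,(\cH-i\eta)^{-1}$ is positive, and the probability density of $h$ is at most $1/\alpha$. Hence $\E\,QF_\tau Q\leq\pi Q/(\alpha\tau)$, as claimed.

\section{Zero modes of the open ladder with $L_y=2$}
\label{app:MG}

Let $\psi\in\cS$ satisfy $V\psi=\Xt\psi=0$. Then $\psi$ has no component with three consecutive spins up, and it is invariant under $e^{i\theta\Xt}$. It is therefore orthogonal, on any three consecutive spins, to $(\cos\theta\,\up-i\sin\theta\,\dn)^{\otimes3}$ for every $\theta$. These vectors span the spin-$3/2$ space. So $\psi$ is annihilated by the spin-$3/2$ projector on every consecutive triple.

This is the ground-state condition of the Majumdar--Ghosh chain. Its solutions are known to be sums of the two dimerizations, with unpaired end spins arbitrary~\cite{AKLT}. We include a short induction.

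For three spins, the states with a singlet on $(1,2)$ or on $(2,3)$ span the spin-$1/2$ space. Assume the claim for $k$ spins, and apply it to the first $k$ of $k+1$ spins. It gives $\psi=\psi_1+\psi_2$, where the singlets of $\psi_1$ end with $(k-2,k-1)$ and those of $\psi_2$ end with $(k-1,k)$.

The last projector annihilates $\psi_2$, so it must annihilate $\psi_1$. In $\psi_1$, spin $k-1$ is maximally mixed and uncorrelated with spins $k$ and $k+1$. The expectation of the last projector is then $2/3$ times the triplet weight of $(k,k+1)$. That pair is therefore a singlet, which completes the induction. For even $L$, the result is $\psi=a\Omega+\Omega_\phi$.

\section{A current-carrying state for $L_y=2$}
\label{app:current}

A spin configuration lies in $\ker V$ exactly when it has no three equal consecutive spins. On dimers $j-1,j,j+1$, define
\begin{equation}
\begin{aligned}
\chi_j&=(r\Up\bar r-\bar r\Dn r)/\sqrt2\\
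&=\tfrac12(zvz-svs+suz-zus).
\end{aligned}
\end{equation}
The first form shows that the $\chi_j$ are orthonormal and lie in $\ker V$. The second form and Eq.~\eqref{eq:rules} give
\begin{equation}
\begin{aligned}
\Xt\chi_j&=szz+suu-zzs-uus+uvz+zvu\\
&=\kappa_j-\kappa_{j-1}+\lambda_j,
\end{aligned}
\label{eq:chi}
\end{equation}
with $\kappa_j$ as in Eq.~\eqref{eq:kappa} and
\begin{equation}
\lambda_j=u_{j-1}v_jz_{j+1}+z_{j-2}v_{j-1}u_j .
\end{equation}

On dimers $j-2,\dots,j+1$ we have $\lambda_j=suvz+zvus$. Only two configurations occurring in these words avoid three equal consecutive spins, namely $r\Up\Dn r$ and $\bar r\Dn\Up\bar r$. Each has amplitude $-1/4$ in $suvz$ and $+1/4$ in $zvus$. Hence $\lambda_j\perp\ker V$.

The vector $w_j=z_{j-1}u_j+u_jz_{j+1}$ has the expansion in Eq.~\eqref{eq:wsplit}. All four of its configurations contain three equal consecutive spins, so $w_j\perp\ker V$ as well. Moreover,
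\begin{equation}
\Xt\sum_jz_jz_{j+1}=2\sum_jw_j .
\label{eq:zz}
\end{equation}

Let $\theta_j=-1$ for $1\leq j\leq m$ and $\theta_j=+1$ for $m<j\leq2m$. Define
\begin{align}
\Psi&=\sum_{j=1}^{2m}\big(\tfrac12z_jz_{j+1}+i\theta_j\chi_j\big),\\
\lambda&=\sum_{j=1}^{2m}\big(w_j+i\theta_j\lambda_j\big).
\end{align}
Then $\Psi\in\ker V$ and $\lambda\perp\ker V$. The $\kappa_j$ in Eq.~\eqref{eq:chi} telescope, so Eqs.~\eqref{eq:free} and~\eqref{eq:zz} give
\begin{equation}
-\cH\Psi=\Xt\Psi=2i(\kappa_0-\kappa_m)+\lambda .
\end{equation}
The only word shared by $\kappa_j$ and $\Psi$ is $z_jz_{j+1}$, so $\langle2\kappa_j|\Psi\rangle=1$. Finally, $\|\Psi\|^2=2m(\frac14+1)=5L/8$. The vector $\lambda$ is a sum of $8m$ distinct words with coefficients of modulus one, so $\|\lambda\|^2=2L$. This proves Eq.~\eqref{eq:current}.

\begin{thebibliography}{99}
\bibitem{ETH} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991); M. Srednicki, Phys. Rev. E \textbf{50}, 888 (1994).
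\bibitem{BAA} D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. \textbf{321}, 1126 (2006).
\bibitem{lbits} M. Serbyn, Z. Papi\'c, and D. A. Abanin, Phys. Rev. Lett. \textbf{111}, 127201 (2013); D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B \textbf{90}, 174202 (2014).
\bibitem{KCA} I. H. Kim, A. Chandran, and D. A. Abanin, arXiv:1412.3073.
\bibitem{NR} B. Nachtergaele and J. Reschke, arXiv:1906.10167.
\bibitem{Borgnia} D. S. Borgnia, M. Faust, A. V. Gorshkov, J. K. Jiang, W. Liu, J. E. Moore, P. Sala, L. Shou, and M. Sonner, \emph{Many-body localization in one-dimensional spin chains}, arXiv:2612.43760.
\bibitem{Imbrie} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
\bibitem{DRH} W. De Roeck and F. Huveneers, Phys. Rev. B \textbf{95}, 155129 (2017).
\bibitem{Morningstar} A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, and D. A. Huse, Phys. Rev. B \textbf{105}, 174205 (2022).
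\bibitem{Sels} D. Sels, arXiv:2108.10796.
\bibitem{CBC} C. Chen, F. Burnell, and A. Chandran, Phys. Rev. Lett. \textbf{121}, 085701 (2018).
\bibitem{QDM} H. Th\'eveniaut, Z. Lan, G. Meyer, and F. Alet, Phys. Rev. Research \textbf{2}, 033154 (2020).
\bibitem{Sierant} P. Sierant \emph{et al.}, Phys. Rev. Lett. \textbf{127}, 126603 (2021), arXiv:2103.14020.
\bibitem{SBS} I. Sau, D. Banerjee, and A. Sen, \emph{Fate of many-body localization in an Abelian lattice gauge theory}, arXiv:2405.20379.
\bibitem{CW} S. Chandrasekharan and U.-J. Wiese, Nucl. Phys. B \textbf{492}, 455 (1997).
\bibitem{BS} D. Banerjee and A. Sen, Phys. Rev. Lett. \textbf{126}, 220601 (2021).
\bibitem{SSBS} I. Sau, P. Stornati, D. Banerjee, and A. Sen, Phys. Rev. D \textbf{109}, 034519 (2024).
\bibitem{Gupta} S. Gupta, P. Sierant, L. Santos, and P. Stornati, arXiv:2603.03062.
\bibitem{inverted} M. Iversen, N. S. Srivatsa, and A. E. B. Nielsen, arXiv:2201.00830; M. Iversen and A. E. B. Nielsen, arXiv:2301.01681.
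\bibitem{Gotta} L. Gotta, S. Moudgalya, and L. Mazza, Phys. Rev. Lett. \textbf{131}, 190401 (2023).
\bibitem{IZ} T. Iadecola and M. \v{Z}nidari\v{c}, arXiv:1811.07903.
\bibitem{SM} N. Shiraishi and T. Mori, Phys. Rev. Lett. \textbf{119}, 030601 (2017).
\bibitem{CH} J.-M. Combes and P. D. Hislop, J. Funct. Anal. \textbf{124}, 149 (1994).
\bibitem{Dai} D. D. Dai, arXiv:2412.08874.
\bibitem{Nash} J. Nash, Am. J. Math. \textbf{80}, 931 (1958).
\bibitem{CKVA} A. Chandran, I. H. Kim, G. Vidal, and D. A. Abanin, Phys. Rev. B \textbf{91}, 085425 (2015).
\bibitem{MG} C. K. Majumdar and D. K. Ghosh, J. Math. Phys. \textbf{10}, 1388 and 1399 (1969).
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
\bibitem{AKLT} I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Commun. Math. Phys. \textbf{115}, 477 (1988).
\end{thebibliography}

\end{document}
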